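\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\trivlist
  \item[\hskip\labelsep{\itshape Proof.}]\upshape}{\nobreak\noindent
  $\square$\endtrivlist}

\DeclareMathOperator\ch{ch}
\DeclareMathOperator\Exp{Exp}
\DeclareMathOperator\hgt{ht}
\DeclareMathOperator\wt{wt}
\newcommand\g{\mathfrak g}
\newcommand\h{\mathfrak h}
\newcommand\n{\mathfrak n}
\newcommand\vac{\mathbf 1}

\begin{document}
\title{The linear term of a Kac polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $\g=\n^-\oplus\h\oplus\n$ be the Kac--Moody algebra of a quiver
without loops. The constant terms of the Kac polynomials of the quiver
are the root multiplicities of $\g$. We show that the linear terms are
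the weight multiplicities of an integrable $\g$-module whose generators
are dual to invariant symmetric bilinear forms on $\n$. As a consequence,
every tensor product multiplicity of a symmetric Kac--Moody algebra is
the linear term of a cuspidal polynomial.
\end{abstract}

\section{Statement of the result}
Let $\Gamma$ be a finite quiver without loops, with vertex set $I$, and
let $m_{ij}$ be the number of arrows joining $i$ and $j$, in either
direction. Its Kac--Moody algebra $\g=\n^-\oplus\h\oplus\n$ has Chevalley
generators $e_i$, $f_i$, simple roots $\alpha_i$, and an invariant form
with $(\alpha_i,\alpha_i)=2$ and $(\alpha_i,\alpha_j)=-m_{ij}$ for
$i\neq j$. Let $Q$ be the root lattice and $Q_+$ the set of non-zero
elements of $\sum_i\mathbb N\alpha_i$.

For $\alpha\in Q_+$, the absolutely indecomposable representations of
$\Gamma$ over $\mathbb F_q$ of dimension $\alpha$ are counted, up to
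isomorphism, by a polynomial $A_\alpha(q)$ \cite{Kac83}. Kac conjectured
that $A_\alpha(0)=\dim\n_\alpha$. Crawley-Boevey and Van den Bergh
\cite{CBVdB} proved this for indivisible $\alpha$, and Hausel
\cite{Hausel} proved it in general. We compute the next coefficient.

Set
$$F=\{\gamma\in Q_+\mid(\gamma,\alpha_i)\leq0\text{ for all }i\in I\}.$$
Each $\gamma\in F$ is the lowest weight of a simple integrable
$\g$-module $L_\gamma$. Let $\mathscr S_\gamma$ be the space of symmetric
bilinear forms $\kappa$ on $\n$ such that
$$\kappa([x,y],z)=\kappa(x,[y,z]),\qquad
\kappa(\n_\alpha,\n_\beta)=0\quad\text{if }\alpha+\beta\neq\gamma.$$

\begin{theorem}
\label{th:main}
For every $\alpha\in Q_+$,
\begin{equation}
\label{eq:main}
A'_\alpha(0)=\sum_{\gamma\in F}\dim\mathscr S_\gamma\cdot
\dim(L_\gamma)_\alpha.
\end{equation}
\end{theorem}

In affine type, $F$ consists of the positive multiples of $\delta$, and
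the linear term of $A_{n\delta}(q)=q+|I|-1$ comes from the form that
pairs $xt^a$ with $yt^{n-a}$ by the Killing form. For two vertices joined
by three arrows and $\alpha=2\alpha_1+2\alpha_2$, the spaces
$\mathscr S_{\alpha_1+\alpha_2}$ and $\mathscr S_\alpha$ are lines, and
\eqref{eq:main} gives $A'_\alpha(0)=2+1$.

All the coefficients of $A_\alpha$ have cohomological interpretations
\cite{HLRV}, and Jindal and Negu\c t \cite{JN} express them as dimensions
of spaces of polynomials. To our knowledge, only the constant term had
been described in terms of $\g$ itself.

Bozec and Schiffmann \cite{BS} attach to $\Gamma$ absolutely cuspidal
polynomials $C_\gamma(q)$. By a theorem of Davison, Hennecart and Schlegel
Mejia \cite{DHS}, these are the graded multiplicities of the imaginary
simple roots of a graded Borcherds algebra whose graded root
multiplicities are the $A_\alpha(q)$. The positive half of that algebra
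is $\n$ in degree zero, so in degree one it is the sum over $\gamma\in F$
of $C'_\gamma(0)$ copies of $L_\gamma$. Theorem~\ref{th:main} therefore
amounts to
\begin{equation}
\label{eq:cusp}
C'_\gamma(0)=\dim\mathscr S_\gamma\qquad(\gamma\in F).
\end{equation}
Suppose that the preprojective algebra of $\Gamma$ has a simple module of
dimension $\gamma\in F$. Its semisimple modules of dimension $\gamma$ form
an affine variety $\mathfrak M_\gamma$ of dimension $d=2-(\gamma,\gamma)$,
and by \cite{DHS} the coefficient of $q^k$ in $C_\gamma$ is
$\dim IH^{d-2k}(\mathfrak M_\gamma)$. Hence
$$\dim IH^{d-2}(\mathfrak M_\gamma)=\dim\mathscr S_\gamma.$$
This is the highest degree in which $\mathfrak M_\gamma$ can have
intersection cohomology.

Crystals count these forms in the following situation.

\begin{theorem}
\label{th:tensor}
Let $i$ and $j$ be adjacent vertices, let $J=I\setminus\{i,j\}$, and let
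$\gamma=\alpha_i+\alpha_j+\beta\in F$ with $\beta$ supported on $J$. Let
$\lambda$ and $\mu$ be dominant weights of the Kac--Moody algebra $\g_J$
such that $\langle\alpha_k^\vee,\lambda\rangle=m_{ik}$ and
$\langle\alpha_k^\vee,\mu\rangle=m_{jk}$ for $k\in J$. Then
$\dim\mathscr S_\gamma$ is the multiplicity of $L(\lambda+\mu-\beta)$ in
$L(\lambda)\otimes L(\mu)$. Equivalently, it is the number of elements $b$
of weight $-\beta$ in the crystal $B(\infty)$ of $\g_J$ such that
$$\varepsilon_k(b^*)\leq m_{ik}\quad\text{and}\quad
\varepsilon_k(b)\leq m_{jk}\qquad(k\in J).$$
\end{theorem}

Every tensor product multiplicity of a symmetric Kac--Moody algebra arises
in this way. Adjoin two vertices to the diagram, attach them according to
$\lambda$ and $\mu$, and join them by two edges. Then $\gamma\in F$ as
soon as $\lambda+\mu-\beta$ is dominant, and \eqref{eq:cusp} identifies
the multiplicity with $C'_\gamma(0)$.

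Since $\mathscr S_\gamma$ does not depend on the edge $\{i,j\}$,
Theorem~\ref{th:tensor} also equates multiplicities of different
Kac--Moody algebras. For $\gamma=\sum_k\alpha_k$, their common value is the
number of acyclic orientations of $\Gamma$ with unique source $i$ and
unique sink $j$. This is Crapo's beta invariant, whose independence of the
edge is a theorem of Greene and Zaslavsky \cite{GZ}.

Baumann, Gaussent and Kamnitzer \cite{BGK} read off from the crystals
$B(\lambda)\subseteq B(\infty)\otimes T_\lambda$ the vertices of
Mirkovi\'c--Vilonen polytopes that the Weyl group reaches. Outside finite
type, the imaginary roots are left over. Their multiplicities are encoded
in the number of components of Lusztig's nilpotent varieties \cite{KS},
but they are only the first coefficients of Kac polynomials. Our
motivation was to learn how much more of this geometry $\g$ and its
crystals control. The answer is partial: we do not describe the higher
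coefficients in terms of $\g$, and we have no crystal count for
$\mathscr S_\gamma$ beyond Theorem~\ref{th:tensor}.

\section{Proof}
We realize the numbers $A'_\alpha(0)$ as the weight multiplicities of a
$\g$-module $M$ built from vertex operators, and then determine the
generators of $M$ in Theorem~\ref{th:gen}. The method of the first step
is not new. Lemmas~\ref{le:upper} and~\ref{le:char} apply the filtration
of Feigin and Stoyanovsky \cite{FS} to Hua's formula, and Dotsenko and
Mozgovoy \cite{DM} used enveloping vertex algebras in the same way for
the Donaldson--Thomas invariants of symmetric quivers. We give the proofs
because we need the universal property that they yield
(Lemma~\ref{le:univ}).

We work over $\mathbb C$ and refer to \cite{KacVA} for vertex algebras and
Lie conformal algebras. Ours are graded by a \emph{degree} in $Q$ and a
\emph{weight} in $\mathbb Z$. Degrees add under all the products, we have
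$\wt(a_{(n)}b)=\wt a+\wt b-n-1$, and the translation operator $T$ raises
the weight by one. The character of a bigraded space $X$ is
$\ch X=\sum\dim X_{\alpha,n}\,x^\alpha t^n$, and $\Exp(\ch X)$ denotes the
character of its symmetric algebra.

A Lie conformal algebra $R$ embeds in an enveloping vertex algebra $U(R)$,
and any morphism from $R$ to a vertex algebra extends to $U(R)$. The
vectors $a^1_{(-1)}\cdots a^p_{(-1)}\vac$ with $a^r\in R$ span $U(R)$.
Filtering by $p$ gives the symmetric algebra of $R$ as associated graded
space (\cite{KacVA}, \S4.7, and \cite{Primc}).

We view a family $\pi=(\pi^i)_{i\in I}$ of partitions as a collection of
\emph{strings}, one for each part. A string $a$ has a colour $i_a\in I$
and a length $k_a$. Let $r_{ik}$ be the number of strings of colour $i$
and length $k$, and put
$$v_k=\sum_{k_a\geq k}\alpha_{i_a},\qquad|\pi|=\sum_kv_k,\qquad
H=\sum_\pi\frac{x^{|\pi|}\;t^{\frac12\sum_k(v_k,v_k)}}
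{\prod_{i,k}(1-t)(1-t^2)\cdots(1-t^{r_{ik}})}.$$
Hua's formula (\cite{Hua}, Theorem~4.9), written with $t=q^{-1}$, is
\begin{equation}
\label{eq:hua}
H=\Exp\biggl(\sum_{\alpha\in Q_+}
\frac{t\,A_\alpha(t^{-1})}{1-t}\,x^\alpha\biggr).
\end{equation}

Let $(E_i)_{i\in I}$ be elements of a vertex algebra, with $E_i$ of degree
$\alpha_i$ and weight $1$. We call this family \emph{admissible} if:
\begin{itemize}
\item[(a)] the fields $Y(E_i,z)$ and $Y(E_i,w)$ commute, so that
$Y(E_i,z)^k$ is the field attached to $(E_{i(-1)})^k\vac$;
\item[(b)] for $i\neq j$ and $k\geq1$, the series $Y(E_i,z)^kE_j$ has a
pole of order at most $m_{ij}$. Equivalently, $Y(E_i,z)^k$ and $Y(E_j,w)$
are local of order $m_{ij}$.
\end{itemize}
If $(E_i)$ and $(E'_i)$ are admissible, then so is
$(E_i\otimes\vac+\vac\otimes E'_i)$. This follows from the binomial
formula, since a field applied to $\vac$ has no pole.

\begin{lemma}
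\label{le:upper}
If a vertex algebra $\mathcal U$ is generated by an admissible family,
then $\ch\mathcal U\leq H$ coefficientwise.
\end{lemma}
\begin{proof}
Fix $\alpha=\sum d_i\alpha_i$ and take variables $z_{i,r}$ of colour $i$,
for $1\leq r\leq d_i$. Let $\varphi$ be a linear form on
$\mathcal U_{\alpha,n}$. By locality, the series
$\langle\varphi,\prod_{i,r}Y(E_i,z_{i,r})\vac\rangle$ is the expansion of
a rational function $f_\varphi$ that does not depend on the order of the
factors. This function is homogeneous of degree $n-\hgt\alpha$ and
symmetric in the variables of each colour. Its poles lie on the
hyperplanes $z_{i,r}=z_{j,s}$ with $i\neq j$. The map
$\varphi\mapsto f_\varphi$ is injective because the $E_i$ generate
$\mathcal U$. Let $\mathcal F$ be the span of all the $f_\varphi$.

For $|\pi|=\alpha$ and $f\in\mathcal F$, distribute the variables among
the strings of $\pi$ and set those of the string $a$ equal to $y_a$. Call
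the result $f|_\pi$. Order $I$, and order the $\pi$ by comparing the
partitions $\pi^i$ lexicographically, one colour after another. The spaces
$$\mathcal F_\pi=\{f\in\mathcal F\mid f|_{\pi'}=0
\text{ for all }\pi'>\pi\}$$
filter $\mathcal F$, and $f\mapsto f|_\pi$ is injective on the successive
quotients. Number the strings compatibly with the order of the colours,
and set
$$\Delta_\pi=\prod_{a<b}(y_a-y_b)^{(\alpha_{i_a},\alpha_{i_b})
\min(k_a,k_b)}.$$
We claim that $f|_\pi/\Delta_\pi$ is a polynomial for
$f\in\mathcal F_\pi$. Take two strings $a$ and $b$ with $k_a\geq k_b$.

Suppose that their colours differ. Specialize the string $a$ alone. By
(b), the result has a pole of order at most $m_{i_ai_b}$ along $u=y_a$,
for each variable $u$ of $b$. So $f|_\pi$ has a pole of order at most
$m_{i_ai_b}k_b$ along $y_a=y_b$.

Suppose that their colours agree. Specialize all the strings except $b$,
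and let $u$ be a variable of $b$. Setting $u=y_a$ creates one more string
of length $k_a+1$ and leaves the longer strings unchanged. It is therefore
a specialization along some $\pi'>\pi$, and it kills $f$. Now $f$ is
symmetric in $u$ and the $k_a$ variables of $a$. So on the locus $u=y_a$,
the derivative $\partial f/\partial u$ is $1/(k_a+1)$ times the derivative
of the restriction with respect to $y_a$, and it vanishes too. Each
variable of $b$ thus contributes a factor $(u-y_a)^2$, and $f|_\pi$
vanishes to order at least $2k_b$ along $y_a=y_b$. This proves the claim.

The polynomial $f|_\pi/\Delta_\pi$ is symmetric in the strings of each
given colour and length. Moreover
$\deg\Delta_\pi+\hgt\alpha=\frac12\sum_k(v_k,v_k)$. The contribution of
$\pi$ to $\ch\mathcal U$ is therefore bounded by its term in $H$.
\end{proof}

Identify $\h$ with $\h^*$, and let
$V=S(\h\otimes s^{-1}\mathbb C[s^{-1}])\otimes\mathbb C_\varepsilon[Q]$ be
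the lattice vertex algebra (\cite{KacVA}, \S5.4). Its component $V_\alpha$
of degree $\alpha$ has weights at least $(\alpha,\alpha)/2$. Put
$E_i=e^{\alpha_i}$. For $\beta=\alpha_{i_1}+\cdots+\alpha_{i_p}$, we have
\begin{multline}
\label{eq:product}
Y(E_{i_1},z_1)\cdots Y(E_{i_p},z_p)\vac\\
=\pm\prod_{r<r'}(z_r-z_{r'})^{(\alpha_{i_r},\alpha_{i_{r'}})}
\exp\biggl(\sum_r\sum_{n\geq1}\frac{z_r^n}n\alpha_{i_r}(-n)\biggr)e^\beta.
\end{multline}
The family $(E_i)$ is admissible. Indeed $Y(E_i,z)$ commutes with
$Y(E_i,w)$, its square is zero, and $Y(E_i,z)E_j$ has a pole of order
$m_{ij}$.

Let $C\subset V$ be the Lie conformal algebra generated by the $E_i$. It
is spanned by the vectors
\begin{equation}
\label{eq:span}
T^r\,E_{i_1(n_1)}\cdots E_{i_p(n_p)}E_j,\qquad r,n_1,\ldots,n_p\geq0,
\end{equation}
of weight $1+r-\sum n_a$. We write $C^n$ for the part of $C$ of weight
$n$.

\begin{lemma}
\label{le:char}
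The family $(E_i)$ is admissible in $U(C)$, and $\ch U(C)=H$. The
coefficient of $q^k$ in $A_\alpha(q)$ is the dimension of the degree
$\alpha$ part of $C^{1-k}/TC^{-k}$.
\end{lemma}
\begin{proof}
Letting $a\in C$ act as the sum of its copies in the $p$ factors defines a
morphism $U(C)\to V^{\otimes p}$. Compose it with the projection onto
$(\bigoplus_{\alpha\neq0}V_\alpha)^{\otimes p}$. The composite kills the
elements of filtration less than $p$, and it sends
$a^1_{(-1)}\cdots a^p_{(-1)}\vac$ to the symmetrization of
$a^1\otimes\cdots\otimes a^p$. Hence $U(C)$ embeds in
$\prod_pV^{\otimes p}$. It follows that $(E_i)$ is admissible in $U(C)$,
and Lemma~\ref{le:upper} gives $\ch U(C)\leq H$.

For the reverse inequality we keep the notation of the previous proof.
Fix $\pi$, and let $p$ be the greatest length of a string. Pull back to
$U(C)$ a form $\varphi_1\otimes\cdots\otimes\varphi_p$, where $\varphi_k$
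is a homogeneous linear form on $V_{v_k}$. By \eqref{eq:product}, the
associated function is
$$f=\pm\sum_{(Z_1,\ldots,Z_p)}\;\prod_k\Delta(Z_k)\,g_k(Z_k).$$
The sum runs over the decompositions of the set of variables into blocks
$Z_k$ whose colours add up to $v_k$, and $\Delta(Z_k)$ is the product of
differences in \eqref{eq:product}. Since the $\alpha_i(-n)$ are
algebraically independent, $g_k$ can be any homogeneous polynomial that is
symmetric in each colour.

A term of $f$ vanishes under specialization along $\pi'$ as soon as a
block contains two variables of the same string. If $f|_{\pi'}\neq0$,
there is thus for each colour $i$ a matrix of zeros and ones whose row sums
are the parts of $\pi'^i$ and whose column sums are the parts of the
transpose of $\pi^i$. This forces $\pi^i$ to dominate $\pi'^i$, so
$f\in\mathcal F_\pi$. For $\pi'=\pi$ the matrix is unique: the block $Z_k$
meets exactly the strings of length at least $k$. Therefore
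$$f|_\pi=\pm\Bigl(\prod_ak_a!\Bigr)\,\Delta_\pi
\prod_kg_k\bigl((y_a)_{k_a\geq k}\bigr).$$
A power sum in the strings of colour $i$ and length $k$ is the difference
of the power sums over the lengths $\geq k$ and $\geq k+1$. So the
products of the $g_k$ span all polynomials that are symmetric in the
strings of each colour and length. Hence $\ch U(C)=H$.

Since $\ch U(C)=\Exp(\ch C)$, formula \eqref{eq:hua} shows that the degree
$\alpha$ part of $C$ has character $tA_\alpha(t^{-1})/(1-t)$. On
$V_\alpha$, the operator $T$ is multiplication by $\alpha(-1)$ plus a
derivation that preserves the polynomial degree, so it is injective for
$\alpha\neq0$. The last assertion follows.
\end{proof}

\begin{lemma}
\label{le:univ}
Let $R$ be a graded Lie conformal algebra, and let $(E'_i)$ be a family of
elements of $R$ that is admissible in $U(R)$. Then there is a morphism of
graded Lie conformal algebras $C\to R$ sending each $E_i$ to $E'_i$.
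\end{lemma}
\begin{proof}
Let $D\subset C\oplus R$ be the subalgebra generated by the pairs
$(E_i,E'_i)$. These pairs generate $U(D)$, and they are admissible because
$U(D)$ embeds in $U(C)\otimes U(R)$. Lemmas~\ref{le:upper}
and~\ref{le:char} give $\ch U(D)\leq\ch U(C)$. The surjection
$U(D)\to U(C)$ is therefore bijective, and so is $D\to C$. Thus $D$ is the
graph of the required morphism.
\end{proof}

The zero modes of $e^{\alpha_i}$, of $\pm e^{-\alpha_i}$ and of the
Heisenberg fields define an action of $\g$ on $V$ \cite{Borcherds}. It is
an action by derivations of all the products, it commutes with $T$, and it
preserves the weight. It is integrable, because
$(\beta+n\alpha_i,\beta+n\alpha_i)$ tends to $+\infty$ with $|n|$. Set
$$M=C^0/TC^{-1}.$$
By Lemma~\ref{le:char}, we have $\dim M_\alpha=A'_\alpha(0)$.

\begin{lemma}
\label{le:module}
The action of $\g$ on $V$ induces an action on $M$, and $M$ is the direct
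sum over $\gamma\in F$ of $\dim(M/\n M)_\gamma$ copies of $L_\gamma$.
\end{lemma}
\begin{proof}
Clearly $C$ is stable under $\h$ and the $e_i$. Let $\widetilde C$ be the
sum of $C$, of $\mathbb C\vac$, and of the $\mathbb C[T]$-span of the
vectors $h(-1)\vac$ with $h\in\h$. The non-negative Heisenberg modes
preserve $C$, so $\widetilde C$ is a Lie conformal algebra. The derivation
$f_i$ kills $E_j$ for $j\neq i$ and sends $E_i$ to $\pm\alpha_i(-1)\vac$.
Hence $f_iC\subset\widetilde C$, and $f_i$ maps the degree $\alpha$ part of
$C$ into $C$ unless $\alpha=\alpha_i$. In degree $\alpha_i$ all weights are
positive. Thus $C^0$ and $C^{-1}$ are $\g$-submodules of $V$.

The module $M$ is integrable, its degrees lie in $Q_+$, and its homogeneous
components are finite-dimensional. By complete reducibility
(\cite{KacBook}, Theorem~10.7, applied to lowest weight modules), it is a
direct sum of modules $L_\gamma$ with $\gamma\in F$. Finally
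$L_\gamma/\n L_\gamma$ is a line in degree $\gamma$.
\end{proof}

The product $a_{(0)}b$ makes $C^1/TC^0$ a Lie algebra. The classes of the
$E_i$ satisfy the Serre relations, because $V$ has no vector of weight $1$
in degree $(m_{ij}+1)\alpha_i+\alpha_j$. Since these relations present $\n$
(\cite{KacBook}, Theorem~9.11), we get a morphism $\n\to C^1/TC^0$, which
is onto by \eqref{eq:span}. For $x\in\n$, let $\tilde x\in C^1$ be a lift
of its image. Then $\tilde x_{(0)}$ is the action of $x$ on $V$.

\begin{theorem}
\label{th:gen}
Let $\gamma\in F$. For a linear form $\ell$ on $(M/\n M)_\gamma$, extended
by zero in the other degrees, set
$\kappa_\ell(x,y)=\ell(\tilde x_{(1)}\tilde y)$. Then
$\ell\mapsto\kappa_\ell$ is an isomorphism from $(M/\n M)_\gamma^*$ onto
$\mathscr S_\gamma$.
\end{theorem}
\begin{proof}
Let $a,b\in C^1$ and $c\in C^0$. Skew-symmetry gives
$$a_{(1)}b\equiv b_{(1)}a,\qquad
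(Tc)_{(1)}b=-c_{(0)}b\equiv b_{(0)}c\pmod{TC},$$
and the class of $b_{(0)}c$ lies in $\n M$. So $\kappa_\ell$ is well
defined and symmetric. It is invariant because $\n$ acts by derivations.

By \eqref{eq:span}, $M$ is spanned by the classes of the vectors
$E_{i_1(n_1)}\cdots E_{i_p(n_p)}E_j$ in which one $n_a$ equals $1$ and the
others vanish. If $n_1=0$, this class lies in $\n M$. If $n_1=1$, the
vector has the form $E_{i_1(1)}b$ with $b\in C^1$. Hence
$\ell\mapsto\kappa_\ell$ is injective.

To prove surjectivity, let $\kappa\in\mathscr S_\gamma$. The Koszul form
$(x,y,z)\mapsto\kappa([x,y],z)$ is a $3$-cocycle on $\n$, supported in
degree $\gamma$. By the theorem of Garland and Lepowsky \cite{GL}, the
homology $H_3(\n)$ is concentrated in the degrees $\nu=\rho-w\rho$ with $w$
of length $3$. These satisfy $(\nu,\nu)=2\hgt\nu>0$, whereas
$(\gamma,\gamma)\leq0$. So there is an alternating bilinear form $\sigma$
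on $\n$, supported in degree $\gamma$, such that
\begin{equation}
\label{eq:koszul}
\sigma([x,y],z)+\sigma([y,z],x)+\sigma([z,x],y)
=\tfrac12\kappa([x,y],z).
\end{equation}

Such pairs $(\kappa,\sigma)$ give central extensions of current algebras
\cite{NW}; we use a conformal version. Let
$R=\mathbb C[T]\otimes(\n\oplus\mathbb CK)$, where $\n$ has weight $1$ and
$K$ has degree $\gamma$ and weight $0$. Let all the products with $K$
vanish, and for $x,y\in\n$ set
$$[x_\lambda y]=[x,y]+\bigl(\lambda+\tfrac12T\bigr)\kappa(x,y)K
+\sigma(x,y)\,TK.$$
Skew-symmetry holds because $\kappa$ is symmetric and $\sigma$ is
alternating. Writing $\omega=\kappa([x,y],z)$, we find that
$[x_\lambda[y_\mu z]]-[y_\mu[x_\lambda z]]-[[x_\lambda y]_{\lambda+\mu}z]$
is $K$ multiplied by
\begin{multline*}
\bigl(\lambda+\tfrac12T\bigr)\omega+\bigl(\mu+\tfrac12T\bigr)\omega
-\bigl(\lambda+\mu+\tfrac12T\bigr)\omega\\
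+T\bigl(\sigma(x,[y,z])-\sigma(y,[x,z])-\sigma([x,y],z)\bigr).
\end{multline*}
This vanishes by \eqref{eq:koszul}, so $R$ is a graded Lie conformal
algebra.

We check that $(e_i)$ is admissible in $U(R)$. Condition (a) holds because
$2\alpha_i\notin F$. For (b), let $i\neq j$ and $N\geq m_{ij}$. The
coefficient of $z^{-N-1}$ in $Y(e_i,z)^ke_j$ is a sum of terms
$e_{i(n_1)}\cdots e_{i(n_k)}e_j$ with $\sum(n_a+1)=N+1$. The modes commute,
so we may apply the non-negative ones first. Suppose that there are $p$ of
them and that their indices add up to $s$. Then $p+s\geq m_{ij}+1$, and in
particular $p\geq1$. Applied to $e_j$, these modes give an element
$u\in R$ of degree $p\alpha_i+\alpha_j$ and weight $1-s$.
\begin{itemize}
\item If $s\geq2$, then $u=0$, because $R$ has no negative weight.
\item If $s\leq1$, then $p\geq m_{ij}$, so
$(p\alpha_i+\alpha_j,\alpha_i)=2p-m_{ij}>0$ and the degree of $u$ is not
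$\gamma$. For $s=1$ this forces $u=0$. For $s=0$ we get
$u=(\operatorname{ad}e_i)^pe_j$ with $p>m_{ij}$, which is zero as well.
\end{itemize}

Lemma~\ref{le:univ} now gives a morphism $\Phi:C\to R$ with
$\Phi(E_i)=e_i$. It maps $C^0$ to $\mathbb CK$ and kills $TC^{-1}$. It also
kills $\n C^0$, because the products with $K$ vanish. So $\Phi$ induces a
linear form $\ell$ on $(M/\n M)_\gamma$. For $x\in\n$ we have
$\Phi(\tilde x)\in x+\mathbb C\,TK$, since this holds for the generators
and is preserved by brackets. Therefore
$$\Phi(\tilde x_{(1)}\tilde y)=x_{(1)}y=\kappa(x,y)K,$$
that is, $\kappa_\ell=\kappa$.
\end{proof}

Theorem~\ref{th:main} follows at once. We have
$A'_\alpha(0)=\dim M_\alpha$, and by Lemma~\ref{le:module} and
Theorem~\ref{th:gen}, $M$ is the direct sum over $\gamma\in F$ of
$\dim\mathscr S_\gamma$ copies of $L_\gamma$.

It remains to prove Theorem~\ref{th:tensor}. Grade $\n$ by the coefficients
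of $\alpha_i$ and $\alpha_j$. The component of bidegree $(0,0)$ is $\n_J$.
The components $P'$ and $P''$ of bidegrees $(1,0)$ and $(0,1)$ are the
integrable $\g_J$-modules with lowest vectors $e_i$ and $e_j$. Twisted by
the Chevalley involution, they become $L(\lambda)$ and $L(\mu)$. Consider
the Lie algebra
$$\n_J\ltimes\bigl(P'\oplus P''\oplus(P'\otimes P'')\bigr),$$
in which $[y,z]=y\otimes z$ for $(y,z)\in P'\times P''$ and brackets of
higher bidegree vanish. Its generators satisfy the Serre relations, because
$m_{ij}\geq1$. So it is a quotient of $\n$, and the bracket identifies
$P'\otimes P''$ with the component of $\n$ of bidegree $(1,1)$.

A form $\kappa\in\mathscr S_\gamma$ restricts to an $\n_J$-invariant
pairing of $P'$ with $P''$, supported in degree $\gamma$. This pairing
determines $\kappa$ through the formula
$$\kappa(x,[y,z])=\kappa([x,y],z)\qquad
(x\in\n_J,\ y\in P',\ z\in P'').$$
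Conversely, given such a pairing, define $\kappa$ by this formula and by
symmetry. Invariance on the triples $(x,y,z)$ follows from the definition
and from the invariance of the pairing. On the triples $(x,x',[y,z])$ with
$x'\in\n_J$, it follows from
\begin{align*}
\kappa(x,[x',[y,z]])
&=\kappa([x,[x',y]],z)+\kappa([x,y],[x',z])\\
&=\kappa([[x,x'],y],z)=\kappa([x,x'],[y,z]).
\end{align*}
No other triple has total bidegree $(1,1)$.

Thus $\mathscr S_\gamma$ is dual to the degree $\gamma$ part of
$(P'\otimes P'')/\n_J(P'\otimes P'')$. By complete reducibility, its
dimension is the multiplicity of $L(\lambda+\mu-\beta)$ in
$L(\lambda)\otimes L(\mu)$. The expression in terms of $B(\infty)$ follows
from the tensor product rule for crystals and from the description of
$B(\lambda)$ inside $B(\infty)\otimes T_\lambda$ (\cite{Kashiwara},
Proposition~8.2).

\begin{thebibliography}{99}
\small
\bibitem{BGK} P.~Baumann, S.~Gaussent and J.~Kamnitzer, \emph{R\'eflexions
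dans un cristal}, C. R. Math. Acad. Sci. Paris 350 (2012).
\bibitem{Borcherds} R.~Borcherds, \emph{Vertex algebras, Kac--Moody
algebras, and the Monster}, Proc. Nat. Acad. Sci. USA 83 (1986).
\bibitem{BS} T.~Bozec and O.~Schiffmann, \emph{Counting absolutely
cuspidals for quivers}, arXiv:1710.03036.
\bibitem{CBVdB} W.~Crawley-Boevey and M.~Van den Bergh, \emph{Absolutely
indecomposable representations and Kac--Moody Lie algebras}, Invent. Math.
155 (2004).
\bibitem{DHS} B.~Davison, L.~Hennecart and S.~Schlegel Mejia, \emph{BPS
algebras and generalised Kac--Moody algebras from 2-Calabi--Yau
categories}, arXiv:2303.12592.
\bibitem{DM} V.~Dotsenko and S.~Mozgovoy, \emph{DT invariants from vertex
algebras}, arXiv:2108.10338.
\bibitem{FS} B.~Feigin and A.~Stoyanovsky, \emph{Quasi-particles models for
the representations of Lie algebras and geometry of flag manifold},
arXiv:hep-th/9308079.
\bibitem{GL} H.~Garland and J.~Lepowsky, \emph{Lie algebra homology and the
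Macdonald--Kac formulas}, Invent. Math. 34 (1976).
\bibitem{GZ} C.~Greene and T.~Zaslavsky, \emph{On the interpretation of
Whitney numbers through arrangements of hyperplanes, zonotopes, non-Radon
partitions, and orientations of graphs}, Trans. Amer. Math. Soc. 280
(1983).
\bibitem{Hausel} T.~Hausel, \emph{Kac's conjecture from Nakajima quiver
varieties}, Invent. Math. 181 (2010).
\bibitem{HLRV} T.~Hausel, E.~Letellier and F.~Rodriguez-Villegas,
\emph{Positivity for Kac polynomials and DT-invariants of quivers}, Ann. of
Math. 177 (2013).
\bibitem{Hua} J.~Hua, \emph{Counting representations of quivers over finite
fields}, J.~Algebra 226 (2000).
\bibitem{JN} S.~Jindal and A.~Negu\c t, \emph{The loop-nilpotent
cohomological Hall algebra}, arXiv:2607.23544.
\bibitem{Kac83} V.~Kac, \emph{Root systems, representations of quivers and
invariant theory}, Lecture Notes in Math. 996, Springer, 1983.
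\bibitem{KacBook} V.~Kac, \emph{Infinite dimensional Lie algebras}, 3rd
ed., Cambridge University Press, 1990.
\bibitem{KacVA} V.~Kac, \emph{Vertex algebras for beginners}, 2nd ed.,
Amer. Math. Soc., 1998.
\bibitem{Kashiwara} M.~Kashiwara, \emph{On crystal bases}, CMS Conf. Proc.
16, Amer. Math. Soc., 1995.
\bibitem{KS} M.~Kashiwara and Y.~Saito, \emph{Geometric construction of
crystal bases}, Duke Math. J. 89 (1997).
\bibitem{NW} K.-H.~Neeb and F.~Wagemann, \emph{The second cohomology of
current algebras of general Lie algebras}, Canad. J. Math. 60 (2008).
\bibitem{Primc} M.~Primc, \emph{Vertex algebras generated by Lie algebras},
J.~Pure Appl. Algebra 135 (1999).
\end{thebibliography}
\end{document}
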